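# Symmetries and conservation laws of all orders for semilinear wave equations with variable coefficients in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boyko, Lokaziuk and Popovych classified the point and contact symmetries of the equations $u_{tx}=f(t,x,u)$ with $f_{uu}\ne0$. They left open the classification of generalized symmetries and of local conservation laws. We solve both problems, with no restriction on the order or on explicit dependence on $t$ and $x$. Their list remains valid for symmetries of all orders, except for the Liouville equation and five real forms of the sine-Gordon and Tzitzeica equations. The nonexistence of other higher-order symmetries and conservation laws is proved for the wider class $u_{tx}=a(t,x)u_x+b(t,x)u_t+f(t,x,u)$.

## 1. Introduction

We study the equations
$$u_{tx}=a(t,x)u_x+b(t,x)u_t+f(t,x,u),\qquad f_{uu}\neq0,\tag{1}$$
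with smooth real coefficients on an open set $\Omega\subset\mathbb R^3$. In characteristic coordinates, every equation $\mathcal Lu=f(t,x,u)$ with $f_{uu}\ne0$ and a linear second-order hyperbolic operator $\mathcal L$ in two variables has this form. Let $\mathcal K$ be the subclass with $a=b=0$.

### 1.1. Previous results

Boyko, Lokaziuk and Popovych [1], improving on Lahno and Zhdanov [2], classified the point symmetry algebras $\mathfrak g_f$ in $\mathcal K$. They also showed that contact symmetries give nothing more. Locally at generic points, and up to equivalence, their result is the first three columns of the following table. Each row refers to those $\hat f$ for which the listed algebra is maximal. The last column comes from Theorem C below.

| No. | $f$ | generators of $\mathfrak g_f$ | conservation laws |
|---|---|---|---|
| 0 | general | none | 0 |
| 1 | $\hat f(x,u)$ | $\partial_t$ | 1 |
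| 2 | $\hat f(x-t,u)$ | $\partial_t+\partial_x$ | 1 |
| 3 | $e^t\hat f(x,e^{-t}u)$ | $\partial_t+u\partial_u$ | 0 |
| 4 | $e^{x+t}\hat f(x-t,e^{-x-t}u)$ | $\partial_t+\partial_x+2u\partial_u$ | 0 |
| 5 | $e^t\hat f(e^{-t}u)$ | $\partial_t+u\partial_u,\ \partial_x$ | 1 |
| 6 | $e^{x+t}\hat f(e^{-x-t}u)$ | $\partial_t+u\partial_u,\ \partial_x+u\partial_u$ | 1 |
| 7 | $\lvert x-t\rvert^{-q-2}\hat f(\lvert x-t\rvert^qu)$, $q\ne0$ | $\partial_t+\partial_x,\ t\partial_t+x\partial_x-qu\partial_u$ | 1 |
| 8 | $\lvert x\rvert^{-q-2}\hat f(\lvert x\rvert^qu)$, $q\ne0$ | $\partial_t,\ t\partial_t+x\partial_x-qu\partial_u$ | 1 |
| 9 | $\hat f(u)$ | $\partial_t,\ \partial_x,\ t\partial_t-x\partial_x$ | 3 |
| 10 | $(x-t)^{-2}\hat f(u)$ | $\partial_t+\partial_x,\ t\partial_t+x\partial_x,\ t^2\partial_t+x^2\partial_x$ | 3 |
| 11 | $e^{u/x}$ | $\partial_t,\ t\partial_t-x\partial_u,\ x\partial_x+u\partial_u$ | 2 |
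| 12 | $\lvert u\rvert^pu$, $p\ne-1,0$ | $\partial_t,\ \partial_x,\ t\partial_t-x\partial_x,\ u\partial_u-pt\partial_t$ | 3 |
| 13 | $e^u$ | $\tau(t)\partial_t+\xi(x)\partial_x-(\tau'+\xi')\partial_u$ | $\infty$ |

(The five non-Liouville equations in (3) below belong to row 9 but have infinitely many conservation laws.)

The higher-order classifications known to me concern autonomous equations.

- Zhiber and Shabat [3] treated $u_{tx}=f(u)$ over $\mathbb C$, for symmetries independent of $t,x$. They found the Liouville, sine-Gordon and Tzitzeica equations.
- Fox and Goertsches [4] and Fox [5] studied conservation laws of all orders for the elliptic equation $u_{z\bar z}=-f(u)$. They determined them completely in the sinh-Gordon and Tzitzeica cases.
- Partial classifications for $u_{tx}=f(u,u_t,u_x)$ are given in [6, 7].

For radial and damped wave equations, conservation laws of low order were classified in [8, 9]. The introduction of [1] lists the complete classifications of generalized symmetries and of local conservation laws in $\mathcal K$ as open. I know of no later solution.

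### 1.2. Definitions

Let $\mathcal E$ be the infinite prolongation of (1). Its coordinates are $t,x,u,\partial_x^ku,\partial_t^ku$ for $k\ge1$. Functions on $\mathcal E$ are smooth, locally defined, and depend on finitely many coordinates. Let $D$ and $\bar D$ be the total derivatives in $x$ and $t$ on $\mathcal E$.

A (generalized) *symmetry* is a solution $\varphi$ of
$$D\bar D\varphi=aD\varphi+b\bar D\varphi+f_u\varphi .$$
A *cosymmetry* is a solution of the adjoint equation. Since (1) has Kovalevskaya form in the variables $t\pm x$, local conservation laws modulo trivial ones correspond bijectively to their characteristics restricted to $\mathcal E$ [10, Theorem 4.26]. These characteristics are cosymmetries. All our statements concern germs at a point of $\mathcal E$.

The class (1) is preserved by the interchange of $t$ and $x$ and by the transformations
$$\tilde t=T(t),\qquad \tilde x=X(x),\qquad \tilde u=\lambda(t,x)u+U(t,x),\qquad T'X'\lambda\ne0.\tag{2}$$
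They multiply symmetries by $\lambda$ and cosymmetries by $1/\lambda$. Between equations of $\mathcal K$ the factor $\lambda$ must be constant, which gives the equivalence used in [1].

Call a point of $\Omega$ *exceptional* if near it a transformation (2) reduces (1) to one of
$$u_{tx}=e^u,\qquad u_{tx}=\sin u,\ \ \sinh u,\ \ \cosh u,\qquad u_{tx}=e^u\pm e^{-2u}.\tag{3}$$
The exceptional points form an open set $\Omega_{\rm ex}$.

### 1.3. Results

The main new result is the following.

**Theorem A.** *Over $\Omega\setminus\overline{\Omega_{\rm ex}}$, every symmetry and every cosymmetry of (1) has the form*
$$\varphi=\eta^0+\eta^1u-\tau u_t-\xi u_x,\tag{4}$$
*with coefficients depending only on $(t,x)$. In particular, every generalized symmetry there is a point symmetry, and every conservation law has a characteristic of the form (4).*

Thus a single higher-order symmetry or conservation law, in just one characteristic direction, forces the equation to reduce to (3) on some open set.

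Next we describe the equations (3). Here $u_k=\partial_x^ku$, and $u_k$ has weight $k$. A bar on an expression denotes the interchange of $t$ and $x$.

**Theorem B.**

1. *The symmetries of $u_{tx}=e^u$ are exactly*
$$(D+u_x)P(x,w,Dw,\dots)+(\bar D+u_t)Q(t,\bar w,\bar D\bar w,\dots),\qquad w=u_{xx}-\tfrac12u_x^2,$$
*with arbitrary smooth $P$ and $Q$.*
2. *Let $\mathcal N$ be the set of odd positive integers if $f=\sin u$, $\sinh u$ or $\cosh u$. Let it be the set of positive integers coprime to $6$ if $f=e^u\pm e^{-2u}$. The symmetries of $u_{tx}=f$ have the basis*
$$xu_x-tu_t,\qquad K_n,\quad \bar K_n\qquad(n\in\mathcal N),$$
*where $K_n=u_n+\cdots$ is a constant-coefficient polynomial in $u_1,\dots,u_n$, homogeneous of weight $n$.*

The symmetries in Theorem B are classical (see [3, 11, 13]), and part 2 parallels [4, 5]. We include a proof because we need completeness among all smooth symmetries that may depend on $t$ and $x$.

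Combining these results solves the two problems from [1].

**Theorem C.** *For an equation in $\mathcal K$, exactly one of the following holds near each point of the open dense set $\Omega\setminus\partial\Omega_{\rm ex}$.*

1. *The equation is equivalent to $u_{tx}=e^u$. The characteristics of conservation laws are the symmetries in Theorem B.1 for which $P$ and $Q$ are variational derivatives with respect to $w$ and $\bar w$.*
2. *The equation is equivalent to one of the other five equations (3). Every symmetry in Theorem B.2 is the characteristic of a conservation law.*
3. *The algebra of all generalized symmetries equals $\mathfrak g_f$. The characteristics of conservation laws are exactly its elements (4) with $\eta^1=0$.*

Together with [1], this shows that rows 0–12 of the table list the symmetries **of all orders**, apart from five equations in row 9. The last column is the dimension of the space of **all** local conservation laws. In particular, at generic points, an equation in $\mathcal K$ with five independent generalized symmetries or four independent conservation laws is equivalent to one of (3).

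**Remarks.**

(a) The closure in Theorem A is needed. The equation $u_{tx}=e^u+te^{-u}$ has the symmetry $u_{xxx}-\frac12u_x^3$ everywhere. But points with $t=0$ are not exceptional, because the number of exponentials in $f_{uu}$ drops there.

(b) If (2) reduces (1) to $\tilde u_{\tilde t\tilde x}=\tilde f(\tilde u)$ from (3), then
$$a=-\lambda_t/\lambda,\qquad b=-\lambda_x/\lambda,\qquad f_{uu}=\lambda T'X'\tilde f''(\lambda u+U).$$
If $f_{uu}$ depends only on $u$, comparing exponents shows that $\lambda$ is constant, so $a=b=0$. Hence $\Omega_{\rm ex}=\varnothing$ for all damped or radial wave equations
$$u_{\theta\theta}-u_{rr}+k(\theta,r)u_\theta+m(\theta,r)u_r=g(u),\qquad (k,m)\neq(0,0),\quad g''\ne0 .$$
They therefore have no higher-order symmetries or conservation laws.

**Methods.** Extracting necessary conditions from the leading coefficients of a symmetry is the idea of Shabat's school [3, 11]. Section 6 uses fractional powers of factorized Lax operators [12, 13] and the symbolic method of Gel'fand–Dickey and Sanders–Wang [14].

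## 2. The determining equation

We work on coordinate boxes. *Shrinking* means passing to a smaller nonempty box.

Multiplying $u$ by $\exp(-\int a\,dt)$ makes $a=0$. After renaming $b$ and $f$, equation (1) becomes
$$(u_x-bu)_t=f(t,x,u),\qquad f_{uu}\ne0.\tag{5}$$
Put $h=f_u$. Symmetries and cosymmetries both satisfy
$$(D-q)\bar D\varphi=(h+\zeta)\varphi,\tag{6}$$
where $(q,\zeta)=(b,b_t)$ for symmetries and $(q,\zeta)=(-b,0)$ for cosymmetries. For $b=0$ the two notions coincide.

We use the coordinates $t$, $x$, $u_0=u$, and $u_k=D^{k-1}(u_x-bu)$, $\bar u_k=\bar D^ku$ for $k\ge1$. Then $Du=u_1+bu$, and for $k\geq1$
$$Du_k=u_{k+1},\qquad \bar Du_k=D^{k-1}f,\qquad D\bar u_k=\bar D^{k-1}f+\bar D^k(bu).$$
Write $\partial_k=\partial/\partial u_k$, and abbreviate $\varphi_k=\partial_k\varphi$, $\psi_k=\partial_k\psi$. The *order* of $\psi$ is the largest $k\ge1$ with $\psi_k\not\equiv0$, or $0$ if there is none. It is preserved by (2). We use three spaces of functions:

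- $\mathcal A$ consists of the functions of $t,x,u,u_1,u_2,\dots$
- $\mathcal B\subset\mathcal A$ consists of those independent of $u$.
- $\mathcal P_d\subset\mathcal A$ consists of the polynomials in $u_1,u_2,\dots$ of weight at most $d$, with coefficients depending on $(t,x,u)$. Here $u_k$ has weight $k$, and $\mathcal P_{-1}=0$.

Looking at the last of the variables $u,\bar u_1,\bar u_2,\dots$ on which $\psi$ depends, we see that
$$\bar D\psi\in\mathcal A\ \Longrightarrow\ \psi\in\mathcal B.\tag{7}$$
For a function $g(t,x,u)$ put $X_g=\sum_{k\ge1}D^{k-1}(g)\,\partial_k$. On $\mathcal B$ we have $\bar D=\partial_t+X_f$ and $X_gD=DX_g$.

For $k\ge0$ the following commutation rules hold:
$$\partial_{k+1}D=D\partial_{k+1}+\partial_k,\qquad \partial_k\bar D=\bar D\partial_k+\sum_{j>k}\Gamma_{jk}\partial_j,\tag{8}$$
where $\Gamma_{jk}=\partial_kD^{j-1}f\in\mathcal P_{j-k-1}$. On $\mathcal A$ we also have $\partial_0D=(D+b)\partial_0$. Induction gives
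$$\Gamma_{k+1,k}=h,\qquad \Gamma_{k+2,k}=(k+1)Dh+bh .$$
If $b=0$, then $\Gamma_{jk}=\binom{j-1}{k}D^{j-k-1}h$.

**Lemma 1.** *Let $\varphi$ solve (6).*

*(a) For all $k\ge0$,*
$$\bar D\varphi_k=\sum_{j>k}\Big[(q-D)^{j-k-1}\big((h+\zeta)\varphi_j\big)-\Gamma_{jk}\varphi_j\Big].\tag{9}$$

*(b) $\varphi=F+c(t,x)u+G$, where $F\in\mathcal B$ and $G=G(t,x,\bar u_1,\bar u_2,\dots)$.*

*(c) If $\varphi$ depends only on $t,x,u,u_t,u_x$, it has the form (4). If moreover $b=0$, then $\xi=\xi(x)$, $\tau=\tau(t)$, and $\eta^1$ is constant.*

*Proof.* (a) Put $\psi=\bar D\varphi$. Applying $\partial_{k+1}$ to (6) gives
$$\psi_k=(h+\zeta)\varphi_{k+1}+(q-D)\psi_{k+1}.$$
Iterate this, and compare with $\psi_k=\bar D\varphi_k+\sum_{j>k}\Gamma_{jk}\varphi_j$.

(b) By (9), (7) and descending induction, $\varphi_k\in\mathcal B$ for all $k\ge0$. Then $\partial_k\varphi_0=\partial_0\varphi_k=0$ for all $k$, so $\varphi_0=c(t,x)$. The decomposition follows.

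(c) By (9), $0=\bar D\varphi_1=\partial_t\varphi_1+f\,\partial_1\varphi_1$. Since $\varphi_1\in\mathcal B$ and $f_{uu}\ne0$, the function $\varphi_1$ depends only on $x$. So $F$ is affine in $u_1$. Interchanging $t$ and $x$ in (1) shows that $\varphi$ is also affine in $u_t$. This gives (4). If $b=0$, then (9) with $k=0$ gives $c_t=0$, and the remaining claims follow by interchanging $t$ and $x$. ∎

If $\varphi$ has order $n\ge2$, the top three equations (9) are
$$\begin{aligned}
\bar D\varphi_n&=0,\qquad \bar D\varphi_{n-1}=\zeta\varphi_n,\\
\bar D\varphi_{n-2}&=-n\varphi_nDh+h\,(q-b-D)\varphi_n+\zeta\varphi_{n-1}+(q-D)(\zeta\varphi_n).
\end{aligned}\tag{10}$$
If $b=0$, substituting Lemma 1(b) into (6) shows, for any order, that
$$D\bar DF-hF+c_tu_1\quad\text{is independent of }u_1,u_2,\dots\tag{11}$$

## 3. Inverting $\bar D$

Call $f$ *exponential* on a box if $f_{uu}=\alpha(x)f_u$ there. Equivalently,
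$$f=\gamma(t,x)e^{\alpha(x)u}+\beta(t,x),\qquad\alpha\gamma\ne0 .$$
Call $f$ *nowhere exponential* on a box if it is not exponential on any sub-box. An *integral* is a function $W$ with $\bar DW=0$. By (7), integrals lie in $\mathcal B$.

**Lemma 2.** *If $h=\bar D\psi$ on some box, then $f$ is exponential on a sub-box.*

*Proof.* Among all solutions $\psi$ on all sub-boxes, choose one of least order $m$. By (7), $\psi\in\mathcal B$. Since $h_u\ne0$, we have $m\ge1$. Shrink so that $\psi_m\ne0$.

We claim that every integral of order at most $m$ on this box is a function of $x$. This is clear for order $0$. If there were an integral of order between $1$ and $m$, applying a power of $D$ would give an integral $W$ of order exactly $m$. Where $\partial_mW\ne0$, write $\psi=\Psi(t,x,u_1,\dots,u_{m-1},W)$. The equation $\bar D\psi=h$ becomes
$$\Psi_t+\sum_{k=1}^{m-1}D^{k-1}(f)\,\Psi_{u_k}=h .$$
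Neither its coefficients nor its right side involve $u_m$. So fixing the last argument of $\Psi$ gives a solution of order less than $m$. This contradiction proves the claim.

Applying $\partial_m$ to $\bar D\psi=h$ gives $\bar D\psi_m=0$. Hence $\psi_m=\alpha(x)\ne0$.

Suppose $m\ge2$. Applying $\partial_{m-1}$ gives $\bar D\psi_{m-1}=-\alpha h$. Then $\psi_{m-1}+\alpha\psi$ is an integral of order at most $m$ whose $u_m$-derivative is $\alpha^2\neq0$. This contradicts the claim.

Thus $m=1$ and $\psi=\alpha(x)u_1+\theta(t,x)$. So $f_u=\alpha f+\theta_t$, and $f$ is exponential. ∎

**Lemma 3.** *Let $f$ be nowhere exponential, and let $\bar D\psi\in\mathcal P_d$ with $d\ge-1$. Then $\psi\in\mathcal P_{d+1}\cap\mathcal B$. In particular, all integrals are functions of $x$.*

*Proof.* Put $R=\bar D\psi$. By (7), $\psi\in\mathcal B$. By (8),
$$\bar D\psi_k=\partial_kR-\sum_{j>k}\Gamma_{jk}\psi_j.\tag{12}$$
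Let $m$ be the order of $\psi$. If $m\ge d+2$, then $\partial_mR=\partial_{m-1}R=0$. Hence $\bar D\psi_m=0$ and $\bar D\psi_{m-1}=-h\psi_m$. So $h=\bar D(-\psi_{m-1}/\psi_m)$ where $\psi_m\ne0$, contradicting Lemma 2. Therefore $m\le d+1$. This settles the case $d=-1$.

Now use induction on $d$, and within it descending induction on $k=d+1,\dots,1$. If $\psi_j\in\mathcal P_{d+1-j}$ for $k<j\le d+1$, then (12) gives $\bar D\psi_k\in\mathcal P_{d-k}$. Hence $\psi_k\in\mathcal P_{d+1-k}$. These bounds on the partial derivatives give $\psi\in\mathcal P_{d+1}$. ∎

## 4. Exponential nonlinearities

Lemma 3 does not apply to exponential $f$, so we treat these directly.

**Lemma 4.** *Let $f=\gamma(t,x)e^{\alpha(x)u}+\beta_1(t,x)u+\beta_0(t,x)$ with $\alpha\gamma\ne0$. If (6) has a solution of order $n\ge2$ with $\varphi_n\ne0$, then $\alpha'+b\alpha=0$.*

*Proof.* Put $\kappa=\alpha'+b\alpha$, so that $D(\alpha u)=\kappa u+\alpha u_1$. By induction,
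$$D^kf=e^{\alpha u}\big(\gamma\kappa^ku^k+\text{lower powers of }u\big)+(\text{a function affine in }u).$$
On the other hand, $\bar D(\alpha u)=\alpha\bar u_1$. So the coefficient of $e^{\alpha u}$ in $D\bar u_k$ does not depend on $u$.

Substitute $\varphi=F+cu+G$ into (6). The result has the form $e^{\alpha u}R_1+R_0=0$, with $R_0$ and $R_1$ polynomial in $u$. Hence $R_1=0$. The terms coming from $cu$, from $G$ and from $(h+\zeta)\varphi$ contribute powers of $u$ at most $1$ to $R_1$. So the only contribution to $u^n$ comes from the term $\varphi_nD^nf$ of $D\bar DF$. It gives $\gamma\kappa^n\varphi_n=0$. ∎

**Lemma 5.** *Let $b=0$ and $f=e^u+\beta(t,x)$. Put $v=u_1$ and $w_k=D^k(u_2-\frac12v^2)$. Let $\varphi$ be a symmetry of order $n$.*

*(a) If $n\ge2$, then $\beta\varphi_n=0$.*

*(b) If $\beta\equiv0$, then in Lemma 1(b) one can take $F=(D+v)P(x,w_0,w_1,\dots)$.*

*Proof.* Use $t,x,v,w_0,w_1,\dots$ as coordinates for $\mathcal B$. On $\mathcal B$ write
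$$\bar D=e^uZ+Y,\qquad Z=e^{-u}X_{e^u},\qquad Y=\partial_t+X_\beta .$$
Both $Z$ and $Y$ preserve $\mathcal B$, and
$$ZD=(D+v)Z,\qquad YD=DY.$$
Since $Zv=1$ and $Zw_0=0$, we have $Z=\partial/\partial v$ in these coordinates.

The expression (11) equals
$$e^u\big[(D+v)ZF-F\big]+\big[DYF+c_tv\big].$$
Both brackets lie in $\mathcal B$, so each is a function of $(t,x)$. Since $D$ raises every positive order by one, the second bracket shows that $YF$ is a function of $(t,x)$.

By moving a function of $(t,x)$ from $G$ to $F$, we make the first bracket zero. Then $F=(D+v)P$ with $P=ZF$. Applying $Z$ to this identity gives $(D+2v)ZP=0$. So $ZP$ has order $0$, and the coefficient of $v$ then gives $ZP=0$. Thus $P=P(t,x,w_0,w_1,\dots)$, and
$$YF=(D+v)YP+\beta P\quad\text{is a function of }(t,x).\tag{13}$$

(b) If $\beta\equiv0$, then $YP=P_t$. The coefficient of $v$ in (13) gives $P_t=0$.

(a) If $n\ge2$, then $P$ depends on some $w_k$. Let $w_r$ be the last such variable. Then $n=r+3$ and $\varphi_n=P_{w_r}$. Since $Dv=w_0+\frac12v^2$, we have
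$$Yw_k=D^k(\beta_x-\beta v)=-2^{-k}k!\,\beta\,v^{k+1}+\text{lower powers of }v.$$
So (13) is a polynomial in $v$, and its coefficient of $v^{r+2}$ is
$$-\tfrac{r+3}{2}\,2^{-r}r!\,\beta P_{w_r}.$$
This coefficient must vanish. ∎

## 5. Proof of Theorem A

By Lemma 1(c) and the symmetry between $t$ and $x$, it suffices to prove the following statement.

> If (6) has a solution of order $n\ge2$ on a box, then the projection of this box to $\Omega$ contains an exceptional point.

We may shrink and apply transformations (2) freely. In particular, we assume that $\varphi_n\ne0$ everywhere. We write $\sim$ for equality modulo functions of $(t,x)$.

### Step 1. The first condition

In this step we assume that $f$ is nowhere exponential.

By (10) and Lemma 3, $\varphi_n$ is a function of $x$. The change $\tilde x=X(x)$ preserves the form (5) and multiplies $\varphi_n$ by $(X')^n$. So, changing the sign of $\varphi$ if necessary, we may assume $\varphi_n=1$. Then $\varphi_{n-1}-\int\zeta\,dt$ is an integral, so $\varphi_{n-1}\sim0$.

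The third equation (10) now gives a function $p\sim-\varphi_{n-2}/n$ with
$$\bar Dp=Dh+sh,\qquad s=(b-q)/n.\tag{14}$$
If $b=0$, then $s=0$ and we take $p=-\varphi_{n-2}/n$. By Lemma 3,
$$p=Au_2+\tfrac12Bu_1^2+Cu_1+E,$$
with coefficients depending on $(t,x)$.

Put $\delta=\partial_x+bu\partial_u$, so that $Dg=\delta g+u_1g_u$ for $g=g(t,x,u)$. The coefficients of $u_2$ and $u_1^2$ in (14) give $A=A(x)$ and $B=B(x)$. The other two coefficients give
$$f_{uu}=Af_u+Bf+C_t,\tag{15}$$
$$\delta f_u+sf_u=A\,\delta f+Cf+E_t.\tag{16}$$

We will use the following independence property:
$$k_1f+k_2f_u\sim0\ \text{ with }k_i=k_i(t,x)\quad\Longrightarrow\quad k_1=k_2=0.\tag{17}$$
To prove it, differentiate in $u$ to get $k_1f_u+k_2f_{uu}=0$. If $k_2\not\equiv0$, then $f_{uu}=\mu(t,x)f_u$ on a sub-box. The $u$-derivative of (15) gives $\mu^2=A(x)\mu+B(x)$. By continuity $\mu$ does not depend on $t$, so $f$ is exponential there, which is excluded. Hence $k_2=0$. Then $k_1f_{uu}=0$, so $k_1=0$.

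Now compare $\partial_u$ of (16) with $\delta$ of (15), using $\partial_u\delta=\delta\partial_u+b\partial_u$. Eliminating $f_{uu}$ by (15) gives
$$B\,\delta f\sim Mf_u-Nf,\qquad M=C-A'-sA,\quad N=B'+(b+s)B.\tag{18}$$
The $u$-derivative of (18) is
$$B\,\delta f_u=Mf_{uu}-(N+bB)f_u.$$
Substitute these two relations into $B$ times (16), and use (15) again. The result is
$$(B'+2bB)f_u+(A'B-AB'-bAB)f\sim0.$$
By (17),
$$B'+2bB=0,\qquad A'B=A(B'+bB).\tag{19}$$

If $B\equiv0$, then (18) and (17) give $M=0$. So $C_t=s_tA$, and (15) becomes
$$f_{uu}=A(f_u+s_t).\tag{20}$$

### Step 2. Reduction to $b=0$

We show that $b_t=0$ after shrinking. There are three cases.

- If $f$ is exponential on a sub-box, Lemma 4 gives $b=-\alpha'/\alpha$ there.
- If $f$ is nowhere exponential and $B\not\equiv0$, then (19) gives $b=-B'/(2B)$ on a sub-box.
- If $f$ is nowhere exponential and $B\equiv0$, then (20) shows that $A\neq0$ and that $f$ has the form in Lemma 4 with $\alpha=A$. So $b=-A'/A$.

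In each case $b$ depends only on $x$. Multiplying $u$ by $\exp(-\int b\,dx)$ makes $b=0$. From now on the equation lies in $\mathcal K$, and $\varphi$ is a symmetry of order $n$ with $\varphi_n\ne0$.

### Step 3. The exponential case

Suppose that $f$ is exponential on a sub-box. By Lemma 4, $\alpha$ is constant. We scale $u$, shift it by a function of $(t,x)$, and reflect $t$ if necessary, to obtain $f=e^u+\beta(t,x)$. Lemma 5(a) gives $\beta=0$. This is the Liouville equation.

### Step 4. Removing the dependence on $x$

Suppose now that $f$ is nowhere exponential. Apply Step 1 with $b=s=0$. By (19), $B$ is constant. By (20), $B\ne0$. By (19) again, $A$ is constant.

Replace $u$ by $u+U(t,x)$ with $U_x=C/B$. This does not change the functions $h$, $\varphi_k$ and $p$, and in the new coordinates $C=0$. Comparing $\partial_u$ of (16) with $\partial_x$ of (15) now gives $Bf_x=0$. Thus
$$f=f(t,u),\qquad f_{uu}=Af_u+Bf,\qquad B\ne0.\tag{21}$$

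### Step 5. The second condition

We claim that
$$A(2A^2-B)=0.\tag{22}$$

If $n\le3$, then $\varphi_2$ is $\varphi_n$ or $\varphi_{n-1}$, so $\varphi_2\sim0$. Hence $A=\partial_2p=-\frac1n\partial_{n-2}\varphi_2=0$.

Let $n\ge4$, and consider (9) with $k=n-4$. The term $j=n-3$ vanishes. The term $j=n-1$ lies in $\mathcal P_2$. The terms $j=n-2$ and $j=n$ give
$$\bar D\varphi_{n-4}\equiv n\,hDp+n(n-2)\,pDh-\Big(1+\tbinom{n-1}3\Big)D^3h\pmod{\mathcal P_2}.$$
By (14), $pDh=\bar D(p^2/2)$ and $D^3h=\bar D(D^2p)$. So there is a function $\sigma$ with
$$\bar D\sigma\equiv hDp\equiv f_u\,(Au_3+Bu_1u_2)\pmod{\mathcal P_2}.\tag{23}$$
By Lemma 3, $\sigma\in\mathcal P_4\cap\mathcal B$. Write its part of weight $4$ as
$$c_1u_4+c_2u_1u_3+c_3u_2^2+c_4u_1^2u_2+c_5u_1^4,\qquad c_i=c_i(t,x).$$
We have $\bar D\sigma=\sigma_t+X_f\sigma$, and the coefficients of $\sigma_t$ are functions of $(t,x)$. So the coefficients of $u_3$, $u_1u_2$ and $u_1^3$ in (23) give
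$$\begin{aligned}
c_1f_u+c_2f&\sim Af_u,\\
3c_1f_{uu}+(c_2+2c_3)f_u+2c_4f&\sim Bf_u,\\
c_1f_{uuu}+c_2f_{uu}+c_4f_u+4c_5f&\sim0.
\end{aligned}$$
Apply (17), using (21) and its consequence $f_{uuu}=(A^2+B)f_u+ABf$. The first line gives $c_1=A$ and $c_2=0$. The coefficient of $f$ in the second line gives $c_4=-\frac32AB$. The coefficient of $f_u$ in the third line gives $A(A^2+B)-\frac32AB=0$. This is (22).

### Step 6. Normal forms

By (21) and (22), after a constant rescaling of $u$, the function $f$ is one of
$$\gamma(t)\sin(u+\theta(t)),\qquad \gamma_1(t)e^u+\gamma_2(t)e^{-u},\qquad \gamma_1(t)e^u+\gamma_2(t)e^{-2u}.$$
Here $\gamma\ne0$. Since $f$ is nowhere exponential, $\gamma_1\gamma_2\ne0$ after shrinking. A shift of $u$ by a function of $t$ makes $\theta=0$ or $|\gamma_1|=|\gamma_2|$. A change of $t$ removes the remaining factor. We arrive at one of the equations (3). ∎

## 6. Proof of Theorem B

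Here $b=0$, and we write $v=u_1$. By Lemma 1(c), a symmetry of $u_{tx}=f(u)$ that involves only first derivatives has the form (4) with $\tau=\tau(t)$, $\xi=\xi(x)$ and constant $\eta^1$. For such a function, (6) reads
$$(\eta^1u+\eta^0)f'=(\eta^1-\tau'-\xi')f+\eta^0_{tx}.\tag{24}$$

### 6.1. The Liouville equation

For $P=P(x,w_0,w_1,\dots)$ we have $\bar D(D+v)P=e^uP$. Hence $(D+v)P$ is a symmetry.

Conversely, let $\varphi$ be any symmetry. By Lemma 5(b) and its mirror image, we can subtract symmetries $(D+u_x)P$ and $(\bar D+u_t)Q$ so that only $\eta^1u+\eta^0(t,x)$ remains. Then (24) gives $\eta^1=\eta^0=0$. This proves part 1.

### 6.2. Existence of $K_n$

Each of the other five functions $f$ is nowhere exponential and satisfies $f''=Af'+Bf$. Here $(A,B)=(0,\pm1)$, or $(A,B)=(-1,2)$ in the Tzitzeica cases.

Put $W_\mu=u_2-\frac\mu2v^2$. The derivation $X_{e^{\mu u}}$ annihilates $W_\mu$ and all its $D$-derivatives.

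If $A=0$, take $\mu\in\{1,i\}$ with $\mu^2=B$. Set $r=2$, $(\mu_1,\mu_2)=(\mu,-\mu)$, and
$$L_1=(D-\tfrac\mu2v)(D+\tfrac\mu2v)=D^2+\tfrac\mu2W_\mu,\qquad L_2=(D+\tfrac\mu2v)(D-\tfrac\mu2v)=D^2-\tfrac\mu2W_{-\mu}.$$
In the Tzitzeica cases set $r=3$, $(\mu_1,\mu_2)=(-2,1)$, and
$$L_1=(D+v)(D-v)D=D^3-W_{-2}D,\qquad L_2=(D-v)D(D+v)=D^3+2W_1D+D(W_1).$$

For $n\in\mathcal N$, let $\rho_j$ be the residue (the coefficient of $D^{-1}$) of the pseudodifferential operator $L_j^{n/r}$. It is a differential polynomial in $W_{\mu_j}$ of weight $n+1$. So $X_{e^{\mu_ju}}\rho_j=0$.

The operators $L_1$ and $L_2$ are conjugate by the first factor of $L_1$. The residue of a commutator is a total derivative [12, Ch. 1]. Hence $\rho_1-\rho_2$ is the total derivative of a polynomial in $u_1,u_2,\dots$ Since $f$ is a linear combination of $e^{\mu_1u}$ and $e^{\mu_2u}$, it follows that $X_f\rho_1\in\operatorname{Im}D$.

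Put
$$K=\frac{\delta\rho_1}{\delta v}=\sum_{k\ge1}(-D)^{k-1}\partial_k\rho_1,\qquad \Lambda=\sum_{k\ge1}(\partial_kK)D^{k-1}.$$
The operator $\Lambda$ is the linearization of a variational derivative, so $\Lambda^*=\Lambda$. Integrating $X_f\rho_1$ by parts gives $fK\in\operatorname{Im}D$. Applying the Euler operator in $u$, we get
$$0=f'K-D\Lambda^*(f)=f'K-DX_fK .$$
So $K$ is a symmetry, possibly complex, and it is homogeneous of weight $n$.

To see that $K\ne0$, set $u_2=u_3=\dots=0$. Then $L_1$ becomes $D^r(1-\nu v^2D^{-2})$, with $v$ constant and $\nu=\mu^2/4$ or $\nu=1$. So the coefficient of $v^n$ in $K$ is
$$(n+1)\binom{n/r}{(n+1)/2}(-\nu)^{(n+1)/2}.$$
It is nonzero because $n/r\notin\mathbb Z$.

Let $m$ be the order of $K$. By (9) and Lemma 3, applied to the real and imaginary parts, $\partial_mK$ is constant. Homogeneity forces $m=n$. We define $K_n$ as the real part of $K/\partial_nK$. Note that $K_n$ is a variational derivative with respect to $v$.

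### 6.3. Completeness

Let $\varphi$ be a symmetry of order $n\ge2$. We show that $\varphi_n$ is constant and that $n\in\mathcal N$.

By (10) and Lemma 3, $\varphi_n$ is a function of $x$. The function $p=Au_2+\frac12Bu_1^2$ satisfies $\bar Dp=Dh$. So (10) gives
$$\varphi_n'(x)\,h=-\bar D(\varphi_{n-2}+n\varphi_np).$$
By Lemma 2, $\varphi_n'\equiv0$. We normalize $\varphi_n=1$.

By (9), Lemma 3 and descending induction, $\varphi_k\in\mathcal P_{n-k}$. Hence $F\in\mathcal P_n\cap\mathcal B$. Differentiating (11) in $u$ shows that $DX_{f'}F-f''F$ is independent of $u_1,u_2,\dots$ Take its part of weight $n$, and fix the values of $t$ and $x$ in the coefficients. We obtain a constant-coefficient polynomial $K=u_n+\cdots$, homogeneous of weight $n$, such that
$$DX_gK=g'K\tag{25}$$
for $g=f'$. Differentiating in $u$ gives (25) for $g=f''$ as well. Since $f'$ and $f''$ are linearly independent, (25) holds for every solution of $g''=Ag'+Bg$. By analyticity it holds for all values of the variables.

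Choose the solution with $g(0)=0$ and $g'(0)=1$. Then $g=u+\gamma u^d+O(u^{d+1})$ with $\gamma\ne0$. Here $d=3$ if $A=0$, and $d=2$ in the Tzitzeica cases. Let $K^{(d)}$ be the part of $K$ of degree $d$. The terms of degree $d$ in (25) give
$$(DX_u-1)K^{(d)}+\gamma\big(D^n(u^d)-d\,u^{d-1}u_n\big)=0 .$$
Substitute $u=\sum_{j=1}^d\varepsilon_je^{z_jx}$ with $z_j\in\mathbb C\setminus\{0\}$, and take the coefficient of $\varepsilon_1\cdots\varepsilon_d$. For some polynomial $\hat K$ we get
$$\Big[\Big(\sum z_j\Big)\Big(\sum z_j^{-1}\Big)-1\Big]\hat K(z)+d!\,\gamma\Big[\Big(\sum z_j\Big)^n-\sum z_j^n\Big]=0 .$$
We now choose $z$ so that the first bracket vanishes.

- For $d=3$ take $z=(1,-1,1)$. Then $1=2+(-1)^n$, so $n$ is odd.
- For $d=2$ take $z=(\omega,\omega^2)$ with $\omega=e^{2\pi i/3}$. Then $(-1)^n=\omega^n+\omega^{2n}$, so $n$ is coprime to $6$.

Thus $n\in\mathcal N$, and $\varphi-K_n$ has lower order. Repeat this, and do the same with $t$ and $x$ interchanged. We are left with a symmetry that involves only first derivatives.

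The functions $uf',f',f,1$ are linearly independent. So (24) gives $\eta^1=\eta^0=0$ and $\tau'+\xi'=0$. The remaining symmetry is therefore a combination of $K_1=u_x$, $\bar K_1=u_t$ and $xu_x-tu_t$. The listed symmetries are clearly independent. ∎

## 7. Proof of Theorem C

The statements about symmetries follow from Theorems A and B. In $\mathcal K$, cosymmetries and symmetries coincide. So it remains to decide which symmetries are characteristics of conservation laws.

For a symmetry $\varphi=F+cu+G$ put
$$\Lambda=\sum_{k\ge1}\frac{\partial\varphi}{\partial u_k}D^{k-1},\qquad \bar\Lambda=\sum_{k\ge1}\frac{\partial\varphi}{\partial\bar u_k}\bar D^{k-1}.$$

**Lemma 6.** *A symmetry $\varphi$ of an equation in $\mathcal K$ is the characteristic of a conservation law if and only if $c=0$, $\Lambda=\Lambda^*$ and $\bar\Lambda=\bar\Lambda^*$.*

*Proof.* Work on the full jet space, with total derivatives $D_x,D_t$ and Euler operator $\mathsf E$. Put $\Delta=u_{tx}-f$. Its linearization $\ell=D_tD_x-f_u$ is self-adjoint. Locally, a function is a divergence if and only if $\mathsf E$ annihilates it [10, Theorem 4.7].

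Regard $\varphi$, $\Lambda$ and $\bar\Lambda$ as objects on the jet space. Then $D_tF=\bar DF+\Lambda\Delta$ and $D_xG=DG+\bar\Lambda\Delta$. Since $\varphi$ is a symmetry,
$$\ell\varphi=(D_x\Lambda+D_t\bar\Lambda+c)\Delta .$$
The linearization of $\varphi$ is $\Lambda D_x+\bar\Lambda D_t+c$. The product rule for $\mathsf E$ therefore gives
$$\mathsf E(\varphi\Delta)=\Theta\Delta,\qquad \Theta=D_x\circ(\Lambda-\Lambda^*)+D_t\circ(\bar\Lambda-\bar\Lambda^*)+2c .$$
If the three conditions hold, then $\Theta=0$, so $\varphi\Delta$ is a divergence.

Conversely, any function that restricts to $\varphi$ on $\mathcal E$ has the form $\varphi+S\Delta$, with $S$ a total differential operator. Suppose that $\mathsf E\big((\varphi+S\Delta)\Delta\big)=0$. The functions $D_t^iD_x^j\Delta$ are coordinates transversal to $\mathcal E$. The part of this identity linear in them gives
$$\Theta=-\ell\circ(S+S^*)\quad\text{on }\mathcal E.$$
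If $S+S^*\neq0$ on $\mathcal E$, the leading part of the right side contains a mixed derivative $D_t^iD_x^j$ with $i,j\ge1$. But $\Theta$ contains no mixed derivatives. Hence $\Theta=0$. Its leading terms in $D_x$ and in $D_t$ give $\Lambda=\Lambda^*$ and $\bar\Lambda=\bar\Lambda^*$, and then $c=0$. ∎

We apply Lemma 6 to the three cases of Theorem C.

*Case 1.* Here $c=0$. Let $\ell_P=\sum_kP_{w_k}D^k$. The linearization of $w$ with respect to $v$ is $D-v$. So $\Lambda=P+(D+v)\,\ell_P\,(D-v)$, and
$$\Lambda-\Lambda^*=(D+v)(\ell_P-\ell_P^*)(D-v).$$
This vanishes exactly when $\ell_P=\ell_P^*$. By the Helmholtz criterion [10, §5.4], this holds exactly when $P$ is locally a variational derivative with respect to $w$. The same argument applies to $Q$.

*Case 2.* Each $K_n$ is independent of $u$ and is a variational derivative with respect to $v$. So it satisfies the conditions of Lemma 6, and so does $\bar K_n$. For $xu_x-tu_t$ we have $c=0$, $\Lambda=x$ and $\bar\Lambda=-t$.

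*Case 3.* The operators $\Lambda=-\xi$ and $\bar\Lambda=-\tau$ are self-adjoint, and $c=\eta^1$. So the only condition is $\eta^1=0$. The dimensions of the subalgebras it defines form the last column of the table. ∎
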